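\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
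\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\HKM}{\operatorname{e_{HK}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title[Multigraded rings over surfaces]{Hilbert--Kunz multiplicities and $F$-signatures\\ of multigraded rings over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{The goal of this paper and the main ideas}

Let $(R,\mm)$ be a $d$-dimensional $F$-finite local domain of characteristic $p>0$ with perfect residue field, and write $q=p^e$. Let $I$ be an $\mm$-primary ideal and let $a_e(R)$ be the largest rank of a free summand of $F^e_*R$. The \emph{Hilbert--Kunz multiplicity} and the \emph{$F$-signature} are
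\[
\HKM(I,R)=\lim_{e\to\infty}\frac{\ell(R/I^{[q]})}{q^d},\qquad
s(R)=\lim_{e\to\infty}\frac{a_e(R)}{q^d}.
\]
They exist by theorems of Monsky \cite{Mon} and Tucker \cite{Tuc}, and both authors raised the question of their rationality (cf.\ \cite[Question 4.20]{Tuc}). Brenner found irrational Hilbert--Kunz multiplicities \cite{Bre3}. Truong recently proved a conjecture of Monsky, with the consequence that both invariants are irrational for the four-dimensional hypersurface
\[
uv+x^3+y^3+xyz=0\quad\text{over }\mathbb F_2
\]
(cf.\ \cite{Tru}). The $F$-signature of a surface singularity is zero or the reciprocal of the order of a group scheme (cf.\ \cite{LMM}). So dimension three is the undecided case for the $F$-signature.

Rationality is known for toric rings \cite{Wat}, for binomial hypersurfaces \cite{Con}, for rings of finite Cohen--Macaulay type \cite{Sei} and for graded rings of dimension two \cite{Bre1,Tri}. The result closest to ours is due to Monsky and Teixeira \cite{MT1,MT2}. For $f\in k[[x,y]]$ with $k$ finite they proved that the normalized colengths of the ideals $(x^q,y^q,f^a)$ form a \emph{$p$-fractal}. This gives rational invariants for the threefolds $uv=f(x,y)$, the same class in which Truong and Yen found ascending chains of $F$-signatures \cite{TY}. The method of Monsky and Teixeira uses ideal classes of the curve $f=0$. It needs a regular surface and a principal ideal. Hilbert--Kunz multiplicities of Rees algebras have been estimated, and computed in examples (cf.\ \cite{EY}). But to our knowledge their rationality was open even for ideals of $k[[x,y]]$ with two generators, that is, for the hypersurfaces $uf(x,y)+vg(x,y)=0$.

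The goal of this paper is to prove rationality for all rings with a torus action whose orbit space is a surface over a finite field. We consider domains
\[
R=\bigoplus_{w\in\Z^r}R_w
\]
that are finitely generated over a two-dimensional complete local ring $(R_0,\nn)$ with finite residue field. We assume that the degrees generate $\Z^r$, that $\mm=\nn\oplus\bigoplus_{w\ne0}R_w$ is an ideal, and that $\dim R_\mm=r+2$. There is no restriction on $p$, on $r$ or on the singularities.

\begin{thm*}[cf.\ Theorem \ref{thm:hk}]
For every $\mm$-primary ideal $I$ of $R$, homogeneous or not, $\HKM(I,R_\mm)$ is rational. If $R$ is normal, then $\sum_e\ell(R/I^{[p^e]})z^e$ is a rational function.
\end{thm*}

\begin{thm*}[cf.\ Theorem \ref{thm:fsig}]
The $F$-signature of $R_\mm$ is rational. If $R$ is normal and Cohen--Macaulay, then $\sum_ea_e(R_\mm)z^e$ is a rational function.
\end{thm*}

These theorems cover the Rees algebras, extended Rees algebras and multi-Rees algebras of all ideals on a surface. Truong's hypersurface, graded by $\deg u=1$ and $\deg v=-1$, shows that a three-dimensional $R_0$ cannot be allowed. For threefolds we obtain the following.

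\begin{cor*}[cf.\ Corollary \ref{cor:three}]
Let $R$ be a three-dimensional normal $\Z$-graded domain of finite type over a finite field, with non-zero elements of positive and of negative degree. At every homogeneous maximal ideal, the $F$-signature and all Hilbert--Kunz multiplicities are rational.
\end{cor*}

We do not settle the rationality of the $F$-signature for all threefolds. Cones over projective surfaces, for example, are not covered.

We also extend the theorem of Monsky and Teixeira to singular surfaces and to non-principal ideals.

\begin{thm*}[cf.\ Theorem \ref{thm:fractal}]
Let $A$ be a two-dimensional complete normal local domain of characteristic $p$ with finite residue field. Let $I\neq0$ be a proper ideal and $J$ an ideal of finite colength. Then
\[
h(t)=\lim_{e\to\infty}q^{-2}\ell\bigl(A/(I^{\lceil tq\rceil}+J^{[q]})\bigr)
\]
is a $p$-fractal, and it is rational at every rational $t>0$.
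\end{thm*}

Let us sketch the proofs. Each graded piece of a normal ring $R$ as above is the module of sections of a divisor on a resolution $X$ of $\Spec R_0$. The lengths in question can therefore be expressed by the first cohomology of syzygy sheaves
\[
\Kc(D_1,\dots,D_n)=\ker\Bigl(\bigoplus_i\Oc_X(D_i)\longrightarrow K^m\Bigr),
\]
where $K$ is the function field. For a single syzygy sheaf one may try to show that its Frobenius pull-backs run through a finite list. Brenner argues in this way on projective curves over finite fields \cite{Bre2}, and Brinkmann does so on the rational double points \cite{Bri}.

In our situation the $D_i$ move independently with the degree $w$, also along exceptional curves, and the sheaves form no finite list. We proceed in three steps.
\begin{enumerate}
\item We combine the sheaves $\Kc(D+\eps)$, where $\eps$ has coefficients $0$ and $1$, into one \emph{diagram}. The sheaves belonging to $qD+a$, with coefficients of $a$ in $[0,q)$, arise from this diagram by exact functors $\Phi_{e,a}$.
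\item We remove a very positive subdiagram, whose images under the $\Phi_{e,a}$ have no $H^1$, and a very negative quotient, whose images have no $H^0$. The quotient contributes only an Euler characteristic.
\item The remaining \emph{core} lives on a fixed thickening of the exceptional curve and has bounded Hilbert polynomial and regularity. Over a finite field the cores therefore form a finite list.
\end{enumerate}
It follows that the lengths are $p$-regular functions of all coefficients of all the $D_i$. Summing over $w$ produces linear recurrences.

\subsection*{Summary of the paper}

Section 1 collects the formal properties of regular functions. In Section 2 we define diagrams and their Frobenius pull-backs and prove two vanishing statements. Section 3 contains the finiteness theorem and its translation into lengths. In Section 4 we apply it to multigraded rings. Section 5 gives examples, treats powers of ideals and states two open questions.

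\subsection*{Notations and conventions}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, $p$ is a prime and $q=p^e$. We write $[0,q)$ for $\{0,\dots,q-1\}$ and $\|\cdot\|$ for the maximum norm.
\item For a matrix $\alpha$, we obtain $\alpha^{[q]}$ by raising all entries to the $q$-th power.
\item Minima, maxima and floors of divisors are taken coefficientwise.
\item $\ell$ denotes length, $h^i=\ell(H^i)$ and $\chi=h^0-h^1$.
\end{itemize}

\section{Regular functions}

We use a variant of the $p$-regular sequences of Allouche and Shallit \cite{AS}.

\begin{defi}
Let $f:\N\times\Z^m\to\Q$ be a function. The \emph{matrix of $f$} has rows $(e_0,y)\in\N\times\Z^m$, columns $(e,a)$ with $e\in\N$ and $a\in[0,p^e)^m$, and entries
\[
f(e_0+e,\,p^ey+a).
\]
We call $f$ \emph{regular} if this matrix has finite rank.
\end{defi}

If $f$ does not depend on its first argument, this says that the functions $y\mapsto f(p^ey+a)$ span a finite-dimensional space. Then $f$ is called \emph{$p$-regular}.

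\begin{defi}
A \emph{form} is a function $L(e,y)=\alpha p^e+\langle\beta,y\rangle+\gamma$ with rational coefficients. A \emph{cell} is a subset of $\N\times\Z^m$ defined by finitely many inequalities $L\ge0$. A function to $\Z$ is \emph{semilinear} if there is a finite partition into cells, on each of which it is the floor of a form.
\end{defi}

The minimum of finitely many semilinear functions is semilinear.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item Sums and products of regular functions are regular.
\item The indicator function of a cell is regular.
\item If $f$ is regular on $\N\times\Z^m$ and $\varphi:\N\times\Z^r\to\Z^m$ has semilinear coordinates, then $f(e,\varphi(e,y))$ is regular.
\item Let $f$ be regular with $f(e,y)=0$ for $\|y\|>Cp^e$, and put $S(e)=\sum_yf(e,y)$. Then $\sum_eS(e)z^e\in\Q(z)$. If $S(e)/p^{de}$ converges for some $d\in\N$, the limit is rational.
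\end{enumerate}
\end{lem}

\begin{proof}
(1) The entrywise product of two matrices of finite rank has finite rank.

(2) By (1) it suffices to treat one inequality $L\ge0$ with integer coefficients. We have
\[
L(e_0+e,p^ey+a)=p^eu+\langle\beta,a\rangle+\gamma,\qquad u=\alpha p^{e_0}+\langle\beta,y\rangle\in\Z,
\]
and $|\langle\beta,a\rangle+\gamma|\le Cp^e$ for a constant $C$. A row depends only on $u$, and only on the sign of $u$ if $|u|>C$. So there are finitely many different rows.

(3) By (1) and (2) we may assume $\varphi_i=\lfloor L_i/N\rfloor$, where the $L_i$ have integer coefficients. With $u_i$ as above write $u_i=Nz_i+\rho_i$ and $0\le\rho_i<N$. Then
\[
\varphi_i(e_0+e,p^ey+a)=p^ez_i+\Bigl\lfloor\frac{p^e\rho_i+\langle\beta_i,a\rangle+\gamma_i}{N}\Bigr\rfloor
=p^e(z_i+\kappa_i)+a_i'
\]
with $a_i'\in[0,p^e)$. Here $\kappa$ and $a'$ depend only on $\rho$ and on the column, and $\kappa$ lies in a fixed finite set. Group the rows according to $\rho$, and for each $\rho$ group the columns according to $\kappa$. Each of the finitely many blocks is obtained from the matrix of $f$ by selecting the rows $(e_0,z+\kappa)$ and the columns $(e,a')$, possibly with repetitions.

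(4) The columns of the matrix of $f$ span a finite-dimensional space of functions that contains $f$. It is stable under the operator
\[
(Tg)(e_0,y)=\sum_{b\in[0,p)^m}g(e_0+1,py+b).
\]
Since $S(e)=\sum_{\|y\|\le C+1}(T^ef)(0,y)$, the sequence $S$ satisfies a linear recurrence over $\Q$. If $S(e)/p^{de}$ converges, then by Abel's theorem its limit is the value at $z=1$ of the rational function $(1-z)\sum_eS(e)(z/p^d)^e\in\Q(z)$.
\end{proof}

\section{Frobenius pull-backs of diagrams}

\subsection{The surface}

\begin{setup}\label{setup:surface}
Let $(A,\nn,k)$ be a two-dimensional complete normal local domain of characteristic $p$, with $k$ finite and with field of fractions $K$. Let $X\to\Spec A$ be a projective resolution whose reduced closed fibre $E$ is a curve. Let $\Sigma\supseteq E$ be a divisor with simple normal crossings, and let $\Div$ be the group of divisors supported on $\Sigma$.
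\end{setup}

Resolutions exist by \cite{Lip}. After further blow-ups any given curves and divisorial valuations are components of $\Sigma$. We write $\omega$ for the canonical sheaf of $X$. For every coherent sheaf on $X$, the module $H^1$ has finite length and $H^2$ vanishes. In particular $H^1$ is right exact.

Fix an effective divisor $Z$ with support $E$ such that $H=\Oc(-Z)$ is very ample over $A$ and $H^1(X,H^j)=0$ for all $j\ge1$.

Let $x\in X$ be a closed point. Choose regular parameters $t_1,t_2$ at $x$ such that each component of $\Sigma$ through $x$ is given by $t_1=0$ or $t_2=0$. Near $x$ we identify $G\in\Div$ with its pair of coefficients along these two curves. The residue field of $x$ is perfect, so the monomials $t^c$ with $c\in[0,q)^2$ form a basis of $\Oc_x$ over $\Oc_x^q$. Every $f\in K$ can be written uniquely as $\sum_ct^cf_c^q$ with $f_c\in K$, and
\begin{equation}\label{eq:local}
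f\in\Oc(G)_x\iff f_c\in\Oc\bigl(\lfloor(G+c)/q\rfloor\bigr)_x\text{ for all }c.
\end{equation}
This is the local form of the Frobenius decomposition of line bundles on toric varieties \cite{Tho}.

\subsection{Diagrams}

Fix $n\ge1$. For $D=(D_1,\dots,D_n)\in\Div^n$ put $\min D=\min_iD_i$ and $\max D=\max_iD_i$. Let $\Omega\subset\Div^n$ be the finite set of tuples all of whose coefficients are $0$ or $1$. Then
\[
\Ac=\bigoplus_{\eta,\eps\in\Omega}\Oc(\min(\eta-\eps))
\]
is a coherent sheaf of subalgebras of the algebra of $\Omega\times\Omega$ matrices over $K$.

\begin{defi}
A \emph{diagram} is a coherent left $\Ac$-module. Thus it is a family $\Mc=(\Mc_\eps)_{\eps\in\Omega}$ of coherent sheaves with unital and associative maps
\[
\Oc(\min(\eta-\eps))\otimes\Mc_\eps\longrightarrow\Mc_\eta.
\]
\end{defi}

Diagrams form an abelian category. They are a variant of the parabolic sheaves of \cite{MY}.

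\begin{exa}
For a subspace $V\subseteq K^n$ and $D\in\Div^n$ put
\[
\Lc_V(D)=V\cap\bigoplus_i\Oc(D_i).
\]
The torsion-free sheaves $\Lc_V(D+\eps)$ form a diagram, which we denote by $\Lc_V[D]$. We write $V^{(q)}$ for the $K$-span of the coordinatewise $q$-th powers of the elements of $V$.
\end{exa}

Let $e\in\N$ and let $a\in\Div^n$ have all its coefficients in $[0,q)$. Put
\[
\Pc_{e,a}=\bigoplus_{\eps\in\Omega}\Oc(\min(a-q\eps)).
\]
This is a right $\Ac$-module: a section $f$ of $\Oc(\min(\eta-\eps))$ maps the summand $\eta$ to the summand $\eps$ by multiplication with $f^q$. We define
\[
\Phi_{e,a}(\Mc)=\Pc_{e,a}\otimes_\Ac\Mc.
\]
Ordinary multiplication on the first factor makes this a coherent $\Oc_X$-module.

For a closed point $x$ and $c\in[0,q)^2$ let $\eps(c)\in\Omega$ be the tuple that equals $\bigl(\lfloor(a_i+c)/q\rfloor\bigr)_i$ near $x$ and has coefficient zero along the components not passing through $x$.

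\begin{prop}\label{prop:phi}
Write $\Phi=\Phi_{e,a}$.
\begin{enumerate}
\item For each closed point $x$ the map
\[
\bigoplus_{c\in[0,q)^2}\Mc_{\eps(c),x}\longrightarrow\Phi(\Mc)_x,\qquad(m_c)_c\longmapsto\sum_ct^c\otimes m_c,
\]
is bijective. Multiplication by $f\in\Oc_x$ on the left corresponds to multiplication by $f^q$ on the right. In particular $\Phi$ is exact.
\item The map $b\otimes s\mapsto bs^q$ identifies $\Phi(\Lc_V[D])$ with $\Lc_{V^{(q)}}(qD+a)$.
\item The sheaf $\Phi(\Mc)$ is a quotient of the first and a subsheaf of the second of the sheaves
\[
\bigoplus_\eps\Oc(\min(a-q\eps))\otimes F^{e*}\Mc_\eps,\qquad
\bigoplus_\eps\Oc(\max(a-q\eps))\otimes F^{e*}\Mc_\eps.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Floors commute with minima, so near $x$
\[
\lfloor(\min(a-q\eps)+c)/q\rfloor=\min(\eps(c)-\eps).
\]
By \eqref{eq:local}, the right $\Ac_x$-module $(\Pc_{e,a})_x$ is the direct sum over $c$ of the rows $\eps(c)$ of $\Ac_x$, with generators $t^c$. The claim follows.

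(2) Write $s\in K^n$ as $\sum_ct^cs_c^q$. Then $s\in V^{(q)}$ if and only if all $s_c$ lie in $V$. By \eqref{eq:local}, $s$ lies in $\bigoplus_i\Oc(qD_i+a_i)_x$ if and only if each $s_c$ lies in $\bigoplus_i\Oc(D_i+\eps(c)_i)_x$. Now apply (1).

(3) The first statement holds because the tensor product over $\Oc_X$ surjects onto the one over $\Ac$. For the second, fix $\eta\in\Omega$ and consider the diagram $\Ic^\eta=(\Oc(\max(\eps-\eta)))_\eps$. Since $\max(\eps-\eta)=-\min(\eta-\eps)$, the structure maps of $\Mc$ give maps
\[
\Mc_\eps\longrightarrow\Oc(\max(\eps-\eta))\otimes\Mc_\eta.
\]
By associativity they form a morphism of diagrams $\Mc\to\Ic^\eta\otimes\Mc_\eta$. It is the identity in position $\eta$. Hence $\Mc$ embeds into $\bigoplus_\eta\Ic^\eta\otimes\Mc_\eta$. Floors also commute with maxima, so (1) and \eqref{eq:local} give $\Phi(\Ic^\eta)=\Oc(\max(a-q\eta))$. Finally $\Phi(\Ic^\eta\otimes\Mc_\eta)=\Phi(\Ic^\eta)\otimes F^{e*}\Mc_\eta$, and $\Phi$ is exact.
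\end{proof}

\subsection{Two vanishing statements}

Call a line bundle \emph{$q$-bounded} if it has the form $\Oc(G)\otimes\omega^j$ with $G\in\Div$, where $j$ and all coefficients of $G$ lie in $[-q,q]$. The line bundles in Proposition \ref{prop:phi}(3) are $q$-bounded.

\begin{lem}\label{lem:c0}
There is $c_0\ge1$ such that $H^1(X,\Lc\otimes H^{qc_0})=0$ for all $q$ and all $q$-bounded line bundles $\Lc$.
\end{lem}

\begin{proof}
Choose $c_1\geq0$ such that $\omega^{\pm1}\otimes H^{c_1}$ and $\Oc(\pm\Gamma)\otimes H^{c_1}$ are globally generated, for all components $\Gamma$ of $\Sigma$. If $\Sigma$ has $\sigma$ components, put $c_0=c_1(\sigma+1)+1$. Then $\Lc\otimes H^{qc_0}$ is a quotient of a sum of copies of $H^q$.
\end{proof}

For $c\in\Z$ let $\mathbf T_c$ be the class of coherent sheaves $\Gc$ with $H^1(X,\Gc\otimes H^{-c})=0$. It is closed under quotients and extensions. If $\Gc\in\mathbf T_c$, then $\Gc\otimes H^{-c}$ is $1$-regular in the sense of Castelnuovo and Mumford. By the standard properties of regularity (over a ring see \cite[\S8]{Qui}), $\Gc$ then lies in $\mathbf T_{c-1}$ and is a quotient of a sum of copies of $H^{c-1}$.

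From now on put $b=c_0+1$.

\begin{lem}\label{lem:vanish}
Let $\Mc$ be a diagram.
\begin{enumerate}
\item If all $\Mc_\eps$ lie in $\mathbf T_b$, then $H^1(X,\Phi_{e,a}\Mc)=0$ for all $(e,a)$.
\item If all $\Mc_\eps$ are supported on $E$ and satisfy $H^0(X,\Mc_\eps\otimes H^b)=0$, then $H^0(X,\Phi_{e,a}\Mc)=0$ for all $(e,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
A sheaf $\Gc\in\mathbf T_b$ is a quotient of a sum of copies of $H^{c_0}$. So Lemma \ref{lem:c0} gives
\begin{equation}\label{eq:van}
H^1(X,F^{e*}\Gc\otimes\Lc)=0\quad\text{for all $q$-bounded }\Lc.
\end{equation}
Together with Proposition \ref{prop:phi}(3) this proves (1).

For (2) let $\Qc=\Mc_\eps$. It has no subsheaf of finite length, so it is zero or Cohen--Macaulay of dimension one. Put $\Qc^D=\mathcal Ext^1(\Qc,\omega)$. Serre duality on a thickening of $E$ gives
\[
h^1(\Qc^D\otimes H^{-b})=h^0(\Qc\otimes H^b)=0,
\]
that is, $\Qc^D\in\mathbf T_b$. The Frobenius of $X$ is flat. Hence $F^{e*}\Qc$ is again Cohen--Macaulay, and $(F^{e*}\Qc)^D=F^{e*}(\Qc^D)\otimes\omega^{1-q}$. For $G=\max(a-q\eps)$, duality and \eqref{eq:van} give
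\[
h^0(F^{e*}\Qc\otimes\Oc(G))=h^1\bigl(F^{e*}(\Qc^D)\otimes\omega^{1-q}\otimes\Oc(-G)\bigr)=0.
\]
Now use the embedding of Proposition \ref{prop:phi}(3).
\end{proof}

\section{A finite list of cores}

\subsection{The core of a diagram}

Let $\Mc$ be a diagram whose terms are torsion-free of rank at most $n$. For $c\in\Z$ let $\Mc^c$ be the largest subdiagram with all terms in $\mathbf T_c$. It exists because $\Mc$ is Noetherian and $\mathbf T_c$ is closed under finite sums and quotients.

\begin{lem}\label{lem:filtration}
\begin{enumerate}
\item For $c'\le c$ we have $\Mc^{c'}(-(c-c')Z)\subseteq\Mc^c\subseteq\Mc^{c'}$.
\item The diagram $\Mc/\Mc^c$ is supported on $E$.
\item We have $\Hom(H^{c+c_0},(\Mc/\Mc^c)_\eps)=0$ for all $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Tensoring with $H^{c-c'}$ maps $\mathbf T_{c'}$ to $\mathbf T_c$, and $\mathbf T_c\subseteq\mathbf T_{c'}$. This gives (1). By Serre vanishing $\Mc^{c'}=\Mc$ for $c'\ll0$, so (2) follows from (1).

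For (3), a map $H^{c+c_0}\to(\Mc/\Mc^c)_\eps$ generates a subdiagram of $\Mc/\Mc^c$. Its term in position $\eta$ is a quotient of $H^{c+c_0}\otimes\Oc(\min(\eta-\eps))$, which lies in $\mathbf T_c$ by Lemma \ref{lem:c0} with $q=1$. So the preimage of this subdiagram in $\Mc$ has its terms in $\mathbf T_c$. By maximality the map is zero.
\end{proof}

\begin{defi}
Put $b'=b+c_0$. The \emph{core} of $\Mc$ is $\Bc=\Mc^{-b'}/\Mc^b$.
\end{defi}

\begin{prop}\label{prop:reduce}
With $\Qc=\Mc/\Mc^{-b'}$ we have, for all $(e,a)$,
\[
h^1(\Phi_{e,a}\Mc)=h^1(\Phi_{e,a}\Bc)-\chi(\Phi_{e,a}\Qc).
\]
\end{prop}

\begin{proof}
Write $\Phi=\Phi_{e,a}$. Lemma \ref{lem:filtration}(3) with $c=-b'$ gives $H^0(\Qc_\eps\otimes H^b)=0$. By Lemma \ref{lem:vanish} we have $H^0(\Phi\Qc)=0$ and $H^1(\Phi\Mc^b)=0$. Since $\Phi$ is exact, we obtain an exact sequence
\[
0\to H^1(\Phi\Mc^{-b'})\to H^1(\Phi\Mc)\to H^1(\Phi\Qc)\to0
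\]
and an isomorphism $H^1(\Phi\Mc^{-b'})\cong H^1(\Phi\Bc)$.
\end{proof}

\begin{prop}\label{prop:finite}
Up to isomorphism there are only finitely many cores.
\end{prop}

\begin{proof}
Put $N=b+b'$. By Lemma \ref{lem:filtration}(1), each $\Bc_\eps$ is a sheaf on the projective $k$-scheme $NZ$. It is a quotient of $\Mc_\eps^{-b'}\otimes\Oc_{NZ}$, and $\Mc_\eps^{-b'}$ is free of rank at most $n$ at the generic points of $E$. Hence
\[
\chi(\Bc_\eps\otimes H^j)=\chi(\Bc_\eps)+j\mu\qquad\text{with}\quad0\le\mu\le nN(-Z\cdot Z).
\]
As a quotient of $\Mc_\eps^{-b'}$, the sheaf $\Bc_\eps$ satisfies $H^1(\Bc_\eps\otimes H^{b'})=0$. As a subsheaf of $(\Mc/\Mc^b)_\eps$, it satisfies $H^0(\Bc_\eps\otimes H^{-b'})=0$ by Lemma \ref{lem:filtration}(3). Thus $|\chi(\Bc_\eps)|\le b'\mu$, and only finitely many Hilbert polynomials occur.

Moreover $\Bc_\eps\otimes H^{b'+1}$ is globally generated and has no $H^1$. So it is a quotient of $\Oc_{NZ}^{\,s}$, where $s=\chi(\Bc_\eps\otimes H^{b'+1})$ is bounded. It therefore defines a $k$-point of one of finitely many Quot schemes of finite type over $k$. Since $k$ is finite, there are finitely many possibilities for each $\Bc_\eps$. The structure maps lie in finite-dimensional $k$-vector spaces, so there are finitely many possibilities for them as well.
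\end{proof}

\subsection{Euler characteristics}

\begin{prop}\label{prop:euler}
As $\Qc$ runs through the diagrams supported on $E$, the functions $(e,a)\mapsto\chi(\Phi_{e,a}\Qc)$ span a finite-dimensional $\Q$-vector space.
\end{prop}

\begin{proof}
These functions are additive in $\Qc$. First let $\Qc$ be supported at a closed point $x$. Comparing cardinalities in Proposition \ref{prop:phi}(1) gives
\[
\chi(\Phi_{e,a}\Qc)=\sum_{\eps\in\Omega}\ell(\Qc_\eps)\cdot\#\{c\in[0,q)^2:\eps(c)=\eps\}.
\]
As a function of $(e,a)$, the last factor depends only on $\eps$ and on the set of components of $\Sigma$ through $x$. So the diagrams of finite length contribute a finite-dimensional space $U$.

Now let $\xi$ be the generic point of a component $\Gamma$ of $E$. The algebra $\Ac_\xi$ is finite over the local ring $\Oc_\xi$. It therefore has finitely many simple modules $S$, and each is killed by the maximal ideal of $\Oc_\xi$. We regard $S$ as a constant sheaf on $\Gamma$. Any two non-zero coherent subdiagrams of $S$ have generic stalk $S$, so their intersection has finite colength in both. Hence they define the same function modulo $U$.

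For an arbitrary $\Qc$, the kernel of $\Qc\to\bigoplus_\xi\Qc_\xi$ has finite length. A composition series of the target induces a filtration of the image whose quotients are coherent subdiagrams of the modules $S$. So modulo $U$ all our functions lie in the span of finitely many.
\end{proof}

Propositions \ref{prop:reduce}, \ref{prop:finite} and \ref{prop:euler} together prove the following.

\begin{thm}\label{thm:h1}
As $\Mc$ runs through the diagrams with torsion-free terms of rank at most $n$, the functions $(e,a)\mapsto h^1(\Phi_{e,a}\Mc)$ span a finite-dimensional $\Q$-vector space.\qed
\end{thm}

\subsection{Lengths of cokernels}

Let $\alpha$ be an $n_1\times n_2$ matrix over $K$ and put $n=n_1+n_2$. For $D=(D',D'')\in\Div^{n_1}\times\Div^{n_2}$ let
\[
M'=\bigoplus_iH^0(X,\Oc(D_i'))\subset K^{n_1},\qquad M''=\bigoplus_jH^0(X,\Oc(D_j''))\subset K^{n_2}.
\]
We identify $\Div^n$ with a lattice $\Z^m$.

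\begin{thm}\label{thm:length}
There is a regular function $\Lambda_\alpha:\N\times\Div^n\to\Z$ with the following property. If $\alpha^{[q]}M''\subseteq M'$ and the torsion submodule of $M'/\alpha^{[q]}M''$ has finite length, then this length is $\Lambda_\alpha(e,D)$. If $\alpha$ has entries in $\mathbb F_p$, then $\Lambda_\alpha$ does not depend on $e$.
\end{thm}

\begin{proof}
Let $V=\{(\alpha u,u)\}\subset K^n$ be the graph of $\alpha$, and let $\pr:K^n\to K^n$ set the last $n_2$ coordinates to zero. Then $V^{(q)}$ is the graph of $\alpha^{[q]}$. Put $W=\pr V$ and $N=V\cap\ker\pr$, and consider the exact sequence
\begin{equation}\label{eq:four}
0\to\Kc\to\Sc\xrightarrow{\ \pr\ }\Tc\to\Cc\to0,
\end{equation}
where $\Kc=\Lc_{N^{(q)}}(D)$, $\Sc=\Lc_{V^{(q)}}(D)$ and $\Tc=\Lc_{W^{(q)}}(D)$. Let $\Cc^\circ\subseteq\Cc$ be the subsheaf of sections supported on $E$. Define
\[
\Lambda_\alpha(e,D)=\chi(\Cc^\circ)+h^1(\Tc)+h^1(\Kc)-h^1(\Sc).
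\]

To see that this is regular, fix a row $(e_0,D)$. The sequences \eqref{eq:four} for the pairs $(e_0,D+\eps)$ form an exact sequence of diagrams. By Proposition \ref{prop:phi}(2), the functor $\Phi_{e,a}$ turns it into the sequence \eqref{eq:four} for $(e_0+e,qD+a)$. By Proposition \ref{prop:phi}(1), $\Phi_{e,a}$ commutes with taking sections supported on $E$. So by Proposition \ref{prop:euler} and Theorem \ref{thm:h1}, all rows lie in one finite-dimensional space.

Now assume $\alpha^{[q]}M''\subseteq M'$. Then $H^0(\Sc)\cong M''$ and $H^0(\Tc)=M'\cap\alpha^{[q]}K^{n_2}$. As $M''$ spans $K^{n_2}$, the torsion submodule in question is $H^0(\Tc)/\pr H^0(\Sc)$. If it has finite length, then $\Cc=\Cc^\circ$, because $X\setminus E=\Spec A\setminus\{\nn\}$. With $\Ic=\pr\Sc$ the long exact sequences give
\begin{align*}
\ell\bigl(H^0(\Ic)/\pr H^0(\Sc)\bigr)&=h^1(\Kc)-h^1(\Sc)+h^1(\Ic),\\
\ell\bigl(H^0(\Tc)/H^0(\Ic)\bigr)&=\chi(\Cc)-h^1(\Ic)+h^1(\Tc).
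\end{align*}
Their sum is $\Lambda_\alpha(e,D)$. Finally, if $\alpha$ has entries in $\mathbb F_p$, then $V^{(q)}=V$.
\end{proof}

\section{Multigraded rings}

\begin{setup}\label{setup:ring}
Let $R=\bigoplus_{w\in\Z^r}R_w$ be a domain of characteristic $p$ that is finitely generated over $A=R_0$. Assume that
\begin{itemize}
\item $(A,\nn,k)$ is complete local of dimension two, with $k$ finite,
\item the degrees of the non-zero homogeneous elements generate $\Z^r$,
\item $\mm=\nn\oplus\bigoplus_{w\ne0}R_w$ is an ideal and $\dim R_\mm=r+2$.
\end{itemize}
\end{setup}

By the dimension formula, the condition on $\dim R_\mm$ says that $R$ has transcendence degree $r$ over $A$. Inverting the non-zero homogeneous elements of $R$ therefore yields a Laurent polynomial ring $K[\Z^r]=\bigoplus_wKT^w$, where $K$ is finite over the field of fractions of $A$. If $R$ is normal, then $A$ is integrally closed in $K$. In that case $A$ is normal with field of fractions $K$.

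For every homogeneous $\mm$-primary ideal $J$ there is an integer $C$ with
\begin{equation}\label{eq:box}
(R/J^{[q]})_w=0\quad\text{for }\|w\|\ge Cq.
\end{equation}
Indeed, $R$ is generated over $A$ by finitely many homogeneous elements of $\mm$, and each of them has a power in $J$.

\subsection{The graded pieces}

The next lemma is a version of the description of torus actions by polyhedral divisors \cite{AH}. A Weil divisor on $\Spec R$ is called \emph{homogeneous} if its components are given by homogeneous primes.

\begin{lem}\label{lem:pieces}
Let $R$ be normal and let $\Delta$ be a homogeneous Weil divisor. There are $X$ and $\Sigma$ as in Setup \ref{setup:surface} with the following property. Let $C>0$ and let $j=j(e)$ be one of the functions $0$, $1$ and $1-q$. Then there are a cell $P\subseteq\N\times\Z^r$ and a map $D:\N\times\Z^r\to\Div$ with semilinear coefficients such that, for $\|w\|\le Cq$,
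\[
R(j\Delta)_w=\begin{cases}H^0(X,\Oc(D(e,w)))\,T^w&\text{if }(e,w)\in P,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $\pp$ be a homogeneous prime of height one. Its valuation satisfies $v_\pp(fT^w)=v_\pp(f)+\langle\beta_\pp,w\rangle$ for some $\beta_\pp\in\Z^r$. The non-homogeneous primes of height one survive in $K[\Z^r]$. Hence $fT^w\in R(j\Delta)$ if and only if
\begin{equation}\label{eq:cond}
v_\pp(f)+\langle\beta_\pp,w\rangle+j\Delta_\pp\ge0
\end{equation}
for all homogeneous $\pp$ of height one.

Let $g_iT^{w_i}$ generate $R$ over $A$. Choose $0\ne s\in\nn$ such that all $g_i$ are units in $A_s$, and such that $s$ lies in every component of $\Delta$ that meets $A\setminus\{0\}$. Then $R_s$ is a normal semigroup ring over $A_s$. So there are three kinds of primes $\pp$.
\begin{enumerate}
\item Finitely many $\pp$ satisfy $\pp\cap A=0$. For them $v_\pp$ is trivial on $K$, and the conditions \eqref{eq:cond} define the cell $P$.
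\item Each prime $\qq$ of height one in $A_s$ gives one prime $\pp$. For it, \eqref{eq:cond} reads $\ord_\qq f\ge0$.
\item Finitely many $\pp$ contain $s$.
\end{enumerate}
In the third case $v_\pp|_K$ is a positive multiple of a divisorial valuation. This is clear if $\pp\cap A$ has height one. If $\pp\cap A=\nn$, the residue field of $\pp$ has transcendence degree $r+1$ over $k$, by the dimension formula. Its transcendence degree over the residue field of $v_\pp|_K$ is at most $r$. So the latter field is transcendental over $k$, as required.

Choose $X$ such that all these valuations belong to curves on $X$, and such that the reduced divisor $\Sigma$ of $s$ has simple normal crossings. The curves on $X$ outside $\Sigma$ then correspond to the primes of the second kind.

Next we bound the poles along a component $\Gamma$ of $\Sigma$. If $\sum_i\lambda_iw_i=0$ with $\lambda_i\in\N$, then $\prod_ig_i^{\lambda_i}\in A$, so $\sum_i\lambda_i\ord_\Gamma g_i\ge0$. By Farkas' lemma there is $u\in\Q^r$ with $\ord_\Gamma g_i\ge\langle u,w_i\rangle$ for all $i$. Hence $\ord_\Gamma f\ge\langle u,w\rangle$ whenever $fT^w\in R$. There is also a homogeneous $0\ne h\in R$, independent of $e$, with $h^qR(j\Delta)\subseteq R$. So there is an integer $C'$ such that $\ord_\Gamma f\ge-C'q$ for all $fT^w\in R(j\Delta)$ with $\|w\|\le Cq$.

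Now define the coefficient of $\Gamma$ in $D(e,w)$ as the minimum of $C'q$ and of the numbers
\[
\lfloor(\langle\beta_\pp,w\rangle+j\Delta_\pp)/m_\pp\rfloor,
\]
where $\pp$ runs through the primes with $v_\pp|_K=m_\pp\ord_\Gamma$ and $m_\pp>0$.
\end{proof}

Call a \emph{piece} an $A$-module of the form $R(j\Delta)_{w+qx}$, viewed as a function of $(e,w)$. Here $j$ is as in the lemma and $x\in\Z^r$ is fixed. Dividing by $T^{w+qx}$, we regard a piece as a submodule of $K$.

\begin{prop}\label{prop:sum}
Let $R$ be normal. Let $M'_{e,w}$ and $M''_{e,w}$ be finite direct sums of pieces, and let $\alpha$ be a matrix over $K$. Let $P_0$ be a cell on which $\|w\|\le Cq$ for some $C$. Assume that for $(e,w)\in P_0$ the matrix $\alpha^{[q]}$ maps $M''_{e,w}$ to $M'_{e,w}$, and that the torsion submodule of the cokernel has finite length $\lambda(e,w)$. Then
\[
\sum_{e\geq0}\Bigl(\sum_{w:\,(e,w)\in P_0}\lambda(e,w)\Bigr)z^e\in\Q(z).
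\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:pieces} we can partition $P_0$ into finitely many cells, on each of which every piece is either always zero or the module of sections of a divisor with semilinear coefficients. On such a cell, delete the rows and columns of $\alpha$ that belong to zero pieces, and call the result $\alpha'$. By Theorem \ref{thm:length} we have $\lambda(e,w)=\Lambda_{\alpha'}(e,D(e,w))$ there, with $D$ semilinear. By Lemma \ref{lem:regular}(1)--(3), the extension of $\lambda$ by zero is regular. Now apply Lemma \ref{lem:regular}(4).
\end{proof}

\subsection{The Hilbert--Kunz function}

\begin{thm}\label{thm:hk}
Let $R$ be as in Setup \ref{setup:ring} and let $I$ be an $\mm$-primary ideal. Then $\HKM(I,R_\mm)\in\Q$. If $R$ is normal, then $\sum_e\ell(R/I^{[p^e]})z^e\in\Q(z)$.
\end{thm}

\begin{proof}
First let $R$ be normal. Let $I=(f_1,\dots,f_m)$, and let $J\subseteq I$ be an $\mm$-primary ideal generated by homogeneous elements $y_1,\dots,y_l$. Take $C$ from \eqref{eq:box} and put $\Xi=[-C,C)^r\cap\Z^r$.

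Write $f_j=\sum_\delta f_{j,\delta}$ with $f_{j,\delta}\in R_\delta$. Then $f_j^q=\sum_\delta f_{j,\delta}^q$, so $R/I^{[q]}$ is graded by $\Z^r/q\Z^r$. For $w\in[0,q)^r$, its component of degree $w$ is the cokernel of
\[
\bigoplus_{x\in\Xi}\Bigl(\bigoplus_{i=1}^lR_{w+q(x-\deg y_i)}\oplus\bigoplus_{j=1}^mR_{w+qx}\Bigr)\longrightarrow\bigoplus_{x\in\Xi}R_{w+qx}.
\]
Here the summand $(x,i)$ maps to position $x$ by $y_i^q$. The summand $(x,j)$ maps to position $x+\delta$ by $f_{j,\delta}^q$, for all $\delta$ with $x+\delta\in\Xi$. The positions outside $\Xi$ can be omitted, in the source and in the target, because of \eqref{eq:box}.

This map is $\alpha^{[q]}$ for a matrix $\alpha$ over $K$ that depends on neither $e$ nor $w$. Proposition \ref{prop:sum}, applied with $\Delta=0$ and the cell $w\in[0,q)^r$, shows that the series is rational. As in Lemma \ref{lem:regular}(4), the limit $\HKM(I,R_\mm)$ is then rational.

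In general let $\overline R$ be the normalization of $R$. It is graded and finite over $R$. Its degree zero part is a finite domain over the complete ring $A$, hence local, with a finite residue field $k'$. The graded ring $\overline R/\mm\overline R$ has finite length, so its homogeneous elements of non-zero degree are nilpotent. It follows that $\overline R$ satisfies Setup \ref{setup:ring} and that $I\overline R$ is primary to its distinguished maximal ideal $\overline\mm$. The module $\overline R/R$ has smaller dimension than $R$. By the additivity of Hilbert--Kunz multiplicities \cite{Mon},
\[
\HKM(I,R_\mm)=[k':k]\cdot\HKM(I\overline R,\overline R_{\overline\mm})\in\Q.\qedhere
\]
\end{proof}

\subsection{The $F$-signature}

Note that we do not assume $R$ to be $\Q$-Gorenstein.

\begin{thm}\label{thm:fsig}
Let $R$ be as in Setup \ref{setup:ring}. Then $s(R_\mm)\in\Q$. If $R$ is normal and Cohen--Macaulay, then $\sum_ea_e(R_\mm)z^e\in\Q(z)$.
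\end{thm}

\begin{proof}
By \cite{AL}, $s(R_\mm)=0$ unless $R_\mm$ is strongly $F$-regular. In that case $R_\mm$ is normal and Cohen--Macaulay, and so is the graded ring $R$. Hence it suffices to prove the second statement.

Put $d=r+2$. Choose a homogeneous divisor $\Delta$ such that $\omega_R=R(\Delta)$ is a canonical module. Let $C_\bullet$ be a graded resolution of $k=R/\mm$ by finite free modules. Let $C_\bullet^{[q]}$ be the complex obtained by raising its matrices to the $q$-th power entrywise. Put
\[
G_q^\bullet=\Hom_R(C^{[q]}_\bullet,\omega_R),
\]
and let $B_q\subseteq Z_q\subseteq G_q^d$ be the boundaries and the cycles in cohomological degree $d$. The only cohomology of $G_1^\bullet$ is $Z_1/B_1\cong k$. Choose a homogeneous vector $\zeta\in Z_1$ that generates it. We claim
\begin{equation}\label{eq:ae}
a_e(R_\mm)=\ell(Z_q/B_q)-\ell\Bigl(Z_q\big/\bigl(B_q+R((1-q)\Delta)\,\zeta^{[q]}\bigr)\Bigr).
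\end{equation}

To prove this we localize at $\mm$ and write $M=F^e_*R$. The number $a_e$ is the length of the image of $\Hom(M,R)\to\Hom(M,k)$. Since $M$ is maximal Cohen--Macaulay, $\Ext^i(M,\omega_R)=0$ for $i>0$. The boundary modules of $G_1^\bullet$ up to degree $d$ have finite resolutions by sums of copies of $\omega_R$. So the higher $\Ext$ modules from $M$ into them vanish as well. Therefore
\[
\Hom(M,k)=H^d(\Hom(M,G_1^\bullet)).
\]
By duality there is a map $\operatorname{Tr}:F^e_*\omega_R\to\omega_R$ such that $g\mapsto\operatorname{Tr}(g\,\cdot)$ is an isomorphism $F^e_*\omega_R\to\Hom(M,\omega_R)$. Extend $\operatorname{Tr}$ to the field of fractions. Then $y\operatorname{Tr}(g\,\cdot)=\operatorname{Tr}(y^qg\,\cdot)$. This identifies $\Hom(M,G_1^\bullet)$ with $F^e_*G_q^\bullet$. A check in codimension one shows that $\operatorname{Tr}(g\,\cdot)$ maps $M$ into $R$ if and only if $g\in R((1-q)\Delta)$. The map $R\to k$ lifts to $R\to Z_1$, $1\mapsto\zeta$. So the image of $\Hom(M,R)$ in $Z_q/B_q$ is that of $R((1-q)\Delta)\zeta^{[q]}$. As $k$ is perfect, $F^e_*$ preserves lengths, and \eqref{eq:ae} follows.

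Both modules in \eqref{eq:ae} are graded, and we have to bound their degrees. The complex $C^{[q]}_\bullet$ becomes split exact after inverting any homogeneous element of $\mm$. Tensoring $G_q^\bullet$ with a \v Cech complex for $\mm$ therefore gives a graded isomorphism
\[
Z_q/B_q\cong\Hom_R\bigl(R/\mm^{[q]},H^d_\mm(\omega_R)\bigr).
\]
The socle of $H^d_\mm(\omega_R)$ is one-dimensional, of some degree $w_0$. Every non-zero homogeneous element on the right is moved into this socle by a homogeneous element of $R\setminus\mm^{[q]}$. By \eqref{eq:box}, both modules in \eqref{eq:ae} thus vanish in the degrees with $\|w\|>Cq$, for a suitable $C$.

Finally, $G_q^d/Z_q$ is torsion-free. So in degree $w$ the two modules in \eqref{eq:ae} are the $A$-torsion submodules of the cokernels of
\[
G_q^{d-1}\to G_q^d\qquad\text{and}\qquad G_q^{d-1}\oplus R((1-q)\Delta)\to G_q^d.
\]
All shifts in these maps are $q$ times fixed vectors, and the matrices are entrywise $q$-th powers of fixed matrices. Proposition \ref{prop:sum} applies to both.
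\end{proof}

\section{Extensions and further examples}

\subsection{Threefolds and Rees algebras}

\begin{cor}\label{cor:three}
Let $R$ be a three-dimensional normal $\Z$-graded domain of finite type over a finite field, with non-zero elements of positive and of negative degree. Let $\mm$ be a homogeneous ideal that is maximal. Then $s(R_\mm)$ is rational, and so is $\HKM(I,R_\mm)$ for every $\mm$-primary ideal $I$.
\end{cor}

\begin{proof}
We may assume that the degrees generate $\Z$. Since both signs occur, every fraction of degree zero is a quotient of elements of $R_0$. Hence $\dim R_0=2$. Let $A$ be the completion of $R_0$ at $\mm\cap R_0$. The graded ring $R\otimes_{R_0}A$ is normal by excellence. It has no non-trivial idempotents, so it is a domain. It satisfies Setup \ref{setup:ring} and has the same completion at $\mm$ as $R$. Now apply Theorems \ref{thm:hk} and \ref{thm:fsig}.
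\end{proof}

\begin{exa}
Let $A$ be a two-dimensional complete local domain of characteristic $p$ with finite residue field, not necessarily normal. Let $\af,\af_1,\dots,\af_r$ be non-zero proper ideals. The rings
\[
A[\af T],\qquad A[\af T,T^{-1}],\qquad A[\af_1T_1,\dots,\af_rT_r]
\]
satisfy Setup \ref{setup:ring}. So their $F$-signatures and all their Hilbert--Kunz multiplicities at $\mm$ are rational. For $A=k[[x,y]]$ and $\af=(f)$ the second ring is the hypersurface $uv=f$.
\end{exa}

\begin{exa}
Let $k$ be finite and let $f,g\in k[[x,y]]$ be non-zero and coprime. Let $\beta,\gamma\in\N^n$ be non-zero with disjoint supports, and assume that $\beta-\gamma$ is primitive. Then
\[
k[[x,y]][u_1,\dots,u_n]/(u^\beta f-u^\gamma g)
\]
is a domain of dimension $n+1$. It is graded by $\Z^n/\Z(\beta-\gamma)\cong\Z^{n-1}$, with degree zero part $k[[x,y]]$. Hence its invariants at the origin are rational. For monomials $f$ and $g$ these are binomial hypersurfaces, as studied in \cite{Con}.
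\end{exa}

\subsection{Powers of ideals}

Let $A$ be as in Setup \ref{setup:surface}. If $\af\Oc_X=\Oc(-G)$, then the integral closure of $\af^u$ is $H^0(X,\Oc(-uG))$.

\begin{cor}
Let $\af_1,\dots,\af_n$ be non-zero ideals of $A$ whose sum is $\nn$-primary. Then the function
\[
(u_1,\dots,u_n)\longmapsto\ell\bigl(A/(\overline{\af_1^{u_1}}+\dots+\overline{\af_n^{u_n}})\bigr)
\]
on $\N^n$, extended by zero to $\Z^n$, is $p$-regular. In particular this holds for $\ell(A/(f_1^{u_1},\dots,f_n^{u_n}))$ whenever $f_1,\dots,f_n$ are non-zero and generate an $\nn$-primary ideal.
\end{cor}

\begin{proof}
Choose $X$ and $\Sigma$ with $\af_i\Oc_X=\Oc(-G_i)$ and $G_i\in\Div$. Apply Theorem \ref{thm:length} to $\alpha=(1,\dots,1)$, $D'=0$ and $D_i''=-u_iG_i$, and use Lemma \ref{lem:regular}. Principal ideals of $A$ are integrally closed.
\end{proof}

For the elements $x$, $y$, $x+y$ of $k[[x,y]]$ this is the function computed by Han \cite{Han}.

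Now let $I\ne0$ be a proper ideal and let $J$ be $\nn$-primary. The limit
\[
h_{I,J}(t)=\lim_{e\to\infty}q^{-2}\ell\bigl(A/(I^{\lceil tq\rceil}+J^{[q]})\bigr)
\]
exists for $t\ge0$ and is continuous for $t>0$. This is due to Taylor \cite{Tay} if $I$ is $\nn$-primary, and to Meng and Mukhopadhyay \cite{MM} in general. Following \cite{MT1}, a function $h$ is a \emph{$p$-fractal} if the functions
\[
t\longmapsto h\bigl((t+y)/p^{e_0}\bigr),\qquad e_0\in\N,\ y\in[0,p^{e_0}),
\]
on $[0,1]\cap\Z[1/p]$ span a finite-dimensional $\Q$-vector space.

\begin{thm}\label{thm:fractal}
The function $h_{I,J}$ takes rational values at all rational $t>0$, and it is a $p$-fractal.
\end{thm}

\begin{proof}
Let $J=(f_1,\dots,f_m)$, and choose $X$ and $\Sigma$ with $I\Oc_X=\Oc(-G)$ and $G\in\Div$. Apply Theorem \ref{thm:length} to $\alpha=(1,f_1,\dots,f_m)$, $D'=0$ and $D''=(-uG,0,\dots,0)$. It gives a regular function $\lambda$ on $\N\times\Z$ with
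\[
\lambda(e,u)=\ell\bigl(A/(\overline{I^u}+J^{[q]})\bigr)\quad\text{for }u\ge0.
\]
By a theorem of Rees there is $c$ with $\overline{I^{u+c}}\subseteq I^u$ for all $u$. Since $h_{I,J}$ is continuous, $q^{-2}\lambda(e,\lceil tq\rceil)$ converges to $h_{I,J}(t)$. For rational $t$ the function $e\mapsto\lceil tq\rceil$ is semilinear. So $h_{I,J}(t)\in\Q$ by Lemma \ref{lem:regular}(3) and (4).

Let $y\ge0$ and $t=a/p^{e_1}\in[0,1)$. Then
\[
p^{2e_0}\,h_{I,J}\Bigl(\frac{t+y}{p^{e_0}}\Bigr)=\lim_{e\to\infty}p^{-2(e_1+e)}\lambda\bigl(e_0+e_1+e,\ p^{e_1+e}y+p^ea\bigr).
\]
The right-hand side depends linearly on the row $(e_0,y)$ of the matrix of $\lambda$. Hence every linear relation between these rows gives a relation between the corresponding functions of $t$. It extends to $t=1$ by continuity.
\end{proof}

For $A=k[[x,y]]$ the ring $A/\nn^{[q]}$ is Gorenstein, so the $F$-signature of the pair $(A,I^t)$ is $1-h_{I,\nn}(t)$. It is therefore rational at all rational exponents, for every ideal $I$. Blickle, Schwede and Tucker asked about this property for principal ideals in any dimension \cite[Section 4]{BST}. In two variables the principal case follows from \cite{MT1}.

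\subsection{Open questions}

Lemma \ref{lem:filtration} uses that an ample sheaf on $X$ is the ideal of a divisor supported on the closed fibre. This confines all cores to one thickening of $E$, and it has no analogue if $\dim R_0\le1$.

\begin{que}
Is the $F$-signature rational for every three-dimensional local ring with finite residue field? In particular, is it rational for cones over del Pezzo surfaces?
\end{que}

The number of cores in Proposition \ref{prop:finite} is bounded only by counting points of Quot schemes.

\begin{que}
Is there a good bound, in terms of $R$ and $I$, for the order of the linear recurrence satisfied by $\ell(R/I^{[p^e]})$?
\end{que}

\end{document}
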